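\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,geometry}
\renewcommand{\P}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\G}{\mathscr G}
\newcommand{\B}{\mathscr B}
\DeclareMathOperator{\Eff}{Eff}
\DeclareMathOperator{\Nef}{Nef}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\inv}{inv}
\newtheorem{thm}{Theorem}[section]
\newtheorem{Lemma}[thm]{Lemma}
\newtheorem{Proposition}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[thm]{Definition}
\newtheorem{Remark}[thm]{Remark}
\newtheorem{Construction}[thm]{Construction}
\numberwithin{equation}{section}

\begin{document}
\title{On the cones of cycles of spaces of complete skew-forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The effective and nef cones of divisors of the space of complete skew-forms in $n+1$ variables were determined by Massarenti. We study the cones of cycles of every dimension. We compute them in dimension at most three and in codimension at most two, and prove that for $n\geq 6$ these are exactly the cases in which they are simplicial. We then give a combinatorial criterion for a Borel orbit closure to span an extremal ray, and show that almost all of them do. In particular, the effective cones have altogether $(1+o(1))\,(n+1)!/(\log 4)^{\lfloor (n+3)/2\rfloor}$ extremal rays.
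\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
The \textit{space of complete skew-forms} $\mathcal A(n)$ is the wonderful compactification of the space of skew-forms of maximal rank, up to scalars, on a vector space of dimension $n+1$ \cite{DP83}, \cite{Th99}. Set
$$d=\dim\mathcal A(n)=\tbinom{n+1}{2}-1,\qquad m=\lfloor\tfrac{n+1}{2}\rfloor,\qquad r=\lfloor\tfrac n2\rfloor .$$
Let $E_1,\dots,E_{m-1}$ be the boundary divisors. For $1\le j\le r$ let $H_j$ be the class of the strict transform of the hypersurface defined by a principal sub-Pfaffian of order $2j$, and put $E_m=H_m$ if $n$ is even. The first part of the main theorem of A.~Massarenti \cite[Theorem 1.1]{Ma20} says that the effective and nef cones of divisors are the simplicial cones $\langle E_1,\dots,E_r\rangle$ and $\langle H_1,\dots,H_r\rangle$.

We extend this to the cone $\Eff_k$ of effective $k$-cycles and to its dual $\Nef^k$. The result of \cite{Ma20} is the case $k\in\{1,d-1\}$.

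On a smooth projective spherical variety $\Eff_k$ is generated by the orbit closures of a Borel subgroup \cite{Hi84}, \cite{FMSS95}. Moreover, Q.~Li proved that nef classes are effective and closed under products \cite{Li15}. These results do not say which orbit closures are extremal. M.~Brion answered this for divisors on any wonderful variety \cite{Br07}, and C.~Lozano Huerta for cycles on the five-dimensional space of complete conics \cite{LH16}. We know of no earlier answer for $\mathcal A(n)$ with $n\ge4$ and $1<k<d-1$.

The Borel orbit closures $Y_\pi\subset\mathcal A(n)$ are indexed by \textit{layered matchings} $\pi$. These are sets of $m$ disjoint pairs in $\{1,\dots,n+1\}$, distributed into an ordered sequence of layers. Those with a single layer, written $Y_M$, are the analogues of the colors in higher codimension.

\begin{thm}\label{main1}
Let $n\ge 4$.
\begin{itemize}
\item[(i)] For every $k$, the classes of the $Y_M$ of codimension $k$ are linearly independent and span a face of $\Nef^k(\mathcal A(n))$.
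\item[(ii)] The following cones are simplicial, with the indicated extremal rays:
\begin{align*}
\Nef^2(\mathcal A(n))&=\langle H_iH_j,\ 1\le i\le j\le r\rangle,\\
\Nef^3(\mathcal A(n))&=\langle H_1^3,\dots,H_{m-1}^3,\ [Y_M]\text{ with }\codim Y_M=3\rangle,\\
\Eff_{d-2}(\mathcal A(n))&=\langle E_1H_1,\dots,E_rH_r,\ E_iE_j\text{ with }1\le i<j\le r\rangle.
\end{align*}
\item[(iii)] If $n\ge6$, then $\Eff_k(\mathcal A(n))$ and $\Nef^k(\mathcal A(n))$ are simplicial if and only if $k\le 3$ or $k\ge d-2$.
\end{itemize}
\end{thm}

Only about half of the Borel-stable prime divisors are extremal. In the intermediate dimensions the situation is very different. Theorem \ref{criterion} gives an explicit sufficient condition for $Y_\pi$ to be extremal, and it holds often enough to yield sharp asymptotics. Write $[j]_q=1+q+\dots+q^{j-1}$. The number $a(n,k)$ of $k$-dimensional Borel orbits is given by
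\begin{equation}\label{genfun}
\sum_k a(n,k)\,q^{d-k}=[n+1]_q!\sum_{\substack{b_1+\dots+b_s=m\\ b_t\geq1}}\frac{q^{s-1}}{\prod_{t=1}^s[2]_q[4]_q\cdots[2b_t]_q}.
\end{equation}

\begin{thm}\label{main2}
Let $e(n,k)$ be the number of extremal rays of $\Eff_k(\mathcal A(n))$, that is, of facets of $\Nef^k(\mathcal A(n))$. For every $\varepsilon>0$, as $n\to\infty$,
$$e(n,k)=(1-o(1))\,a(n,k)\qquad\text{uniformly for }\varepsilon d\le k\le(1-\varepsilon)d,$$
and all but a fraction $o(1)$ of these rays are the ones listed in Theorem \ref{criterion}. Furthermore,
$$\sum_{k=0}^d e(n,k)\sim\frac{(n+1)!}{(\log4)^{m+1}}.$$
\end{thm}

The Betti numbers of $\mathcal A(n)$ add up to $(n+1)!/2^m$, which is exponentially smaller. Our criterion is not a necessary condition, and we do not obtain the exact list of extremal rays when $4\le k\le d-3$.

The proof starts from the idea of detecting extremal cycles through contractions, due to D.~Chen and I.~Coskun \cite{CC15} and developed for moduli of curves in \cite{Bl20}, \cite{Ch26}. In our situation the fibers of an extremal $Y_\pi$ under the relevant maps are in general not extremal. We overcome this by showing that, over a sufficiently general Schubert variety, a decomposition of $[Y_\pi]$ forces an identity in the equivariant cohomology of the fiber. That identity is then ruled out by localization.

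\subsection*{Organization of the paper}
We work over $\mathbb C$, and cycles have real coefficients. Section \ref{sec1} collects known facts on $\mathcal A(n)$ and its Borel orbits. Parts (i) and (ii) of Theorem \ref{main1} are proved in Section \ref{sec2}. Section \ref{sec3} contains the extremality criterion, and Section \ref{sec4} the proof of Theorem \ref{main2}. In Section \ref{sec5} we prove Theorem \ref{main1}(iii).

\section{Borel orbits in spaces of complete skew-forms}\label{sec1}
Set $\nu=n+1$ and $[\nu]=\{1,\dots,\nu\}$. Let $V$ have basis $e_1,\dots,e_\nu$, and write $X=X_\nu=\mathcal A(n)$. Let $\G=GL(V)$, let $T$ be the diagonal torus, and let $\B$ be the stabilizer of the subspaces $V_a=\langle e_1,\dots,e_a\rangle$.

A point of $X$ is a chain $V=K_0\supsetneq\dots\supsetneq K_s$ with $\dim K_s\le1$, together with non-degenerate skew-forms $\omega_t$ on $K_{t-1}/K_t$, each up to a scalar. Put $\dim K_{t-1}/K_t=2b_t$. We use the following standard facts, see \cite{DP83}, \cite{Th99}, \cite{Ma20}.
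\begin{itemize}
\item[(a)] For $j\le m-1$, $E_j$ is the locus where some $K_t$ has codimension $2j$. The $\G$-orbit closures are the varieties $E_I=\bigcap_{j\in I}E_j$, $I\subseteq[m-1]$. Each is a bundle over a variety of flags $K_\bullet$, with fiber $\prod_tX_{2b_t}$. The closed orbit $\Phi=E_{[m-1]}$ is a flag variety and contains all $T$-fixed points.
\item[(b)] $E_j=2H_j-H_{j-1}-H_{j+1}$ for $j\le m-1$. Here $H_0=0$, and $H_m=0$ if $\nu$ is even.
\item[(c)] $H_j$ defines a morphism $\varphi_j:X\to\P(\bigwedge^{2j}V^*)$. It records exactly $K_t$ if $\codim K_t=2j$, and exactly $(K_{t-1},K_t,[\omega_t])$ if $\codim K_{t-1}<2j<\codim K_t$. In particular, for $j\le m-1$, $E_j$ is the inverse image of the Grassmannian $G_j$ of rank $2j$ quotients of $V$.
\item[(d)] Let $P_b\to G_b$ be the bundle of complete skew-forms on the universal quotient $\mathcal Q$. There is a Zariski locally trivial fibration $p:E_b\to P_b$ with fiber $X_{\nu-2b}$. On $E_b$ the map $(\varphi_1,\dots,\varphi_b)$ is $p$ followed by an injective morphism, and $H_{b+j}$ restricts to the class $H_j$ of the fiber.
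\item[(e)] If $\nu$ is odd, $\varphi_m:X\to\P(V)$ is a bundle with fiber $X_{\nu-1}$. If $\nu$ is even, inversion of matrices extends to an automorphism of $X$ exchanging $H_j$ and $H_{m-j}$.
\end{itemize}
An \textit{orbit closure} will always mean the closure of a $\B$-orbit. On the smooth projective varieties above, rational, homological and numerical equivalence agree, and we denote the space of $k$-cycle classes by $N_k$. An effective cycle on a $\B$-stable subvariety is rationally equivalent, on that subvariety, to an effective combination of orbit closures \cite{Hi84}, \cite{FMSS95}.

\begin{Definition}
A \textit{matching} $M$ is a set of $m$ disjoint two-element subsets of $[\nu]$, called \textit{edges}. A \textit{layered matching} $\pi=(M_1|\dots|M_s)$ is an ordered partition of a matching into non-empty \textit{layers}. The \textit{support} $A_t$ of $M_t$ is the union of its edges.

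For $a<b<c<e$, the edges $\{a,c\},\{b,e\}$ are \textit{crossing}, and $\{a,e\},\{b,c\}$ are \textit{nested}. Let $\ell(M_t)$ be the number of crossing pairs plus twice the number of nested pairs in $M_t$. Let $\inv(\pi)$ be the number of pairs $a>b$ with $a$ in an earlier support than $b$, an unmatched element being placed last.
\end{Definition}

Define $x_\pi\in X$ by $K_t=\langle e_a: a\notin A_1\cup\dots\cup A_t\rangle$ and $\omega_t=\sum_{\{a<b\}\in M_t}e_a^*\wedge e_b^*$, and put $Y_\pi=\overline{\B x_\pi}$. The next statement is the skew-symmetric version of the parametrization used for quadrics in \cite{CJ13}.

\begin{Proposition}\label{orbits}
The map $\pi\mapsto Y_\pi$ is a bijection onto the set of orbit closures, and
$$\codim Y_\pi=s-1+\inv(\pi)+\textstyle\sum_t\ell(M_t).$$
\end{Proposition}
\begin{proof}
The $\G$-orbit of $x_\pi$ has codimension $s-1$. The Schubert cells of its flag variety are indexed by the sequences $(A_t)$ and have codimension $\inv(\pi)$. The stabilizer in $\B$ of a coordinate flag acts on the spaces $K_{t-1}/K_t$ through a product of Borel subgroups. Finally, the Borel orbits of non-degenerate skew-forms are indexed by perfect matchings and have codimension $\ell$ \cite[Section 10]{RS90}.
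\end{proof}

The generating function of $\ell$ on the matchings of $[2b]$ is $[1]_q[3]_q\cdots[2b-1]_q$, and that of $\inv$ is a Gaussian multinomial coefficient. This gives (\ref{genfun}).

In the same way, an orbit closure of $P_b$ is a pair $(A,Z_F)$. Here $A=\{a_1<\dots<a_{2b}\}$ indexes its image, the Schubert variety $\Omega_A\subseteq G_b$ of codimension $\sum(a_i-i)$, and the orbit closure $Z_F\subseteq X_{2b}$ is its general fiber. We have $\Omega_{A'}\subseteq\Omega_A$ if and only if $a_i'\ge a_i$ for all $i$. An orbit closure $Z\subseteq E_b$ amounts to an arbitrary pair of orbit closures: its image $Z'\subseteq P_b$ and its general fiber $Z''\subseteq X_{\nu-2b}$.

After reversing the basis, the automorphism in (e) permutes the $Y_\pi$. It reverses the order of the layers and replaces $a$ by $\nu+1-a$.

\begin{Remark}\label{P5}
For $1\le j\le m-1$, the variety $E_{[m-1]\setminus\{j\}}$ is a bundle with fiber $X_4=\P^5$. The one-layer orbit closures of $X_4$ are $\P^5$, $\P^4=\{z_{12}=0\}$ and $\P^3=\{z_{12}=z_{13}=0\}$. The orbit closure $(12|34)$ is the Pl\"ucker quadric $Q$, and $(13|24)$ is $Q\cap\P^4$. Next, $(14|23)$ and $(23|14)$ are the planes cut on $\P^3$ by $z_{23}$ and $z_{14}$. The remaining two are a line and a point.
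\end{Remark}

\begin{Remark}\label{proper}
By \cite[Theorem 1.4]{Br98}, an orbit closure $Y$ of a wonderful variety meets every $\G$-orbit closure of $\G Y$ properly in $\G Y$. Apply Kleiman's theorem in each $\G$-orbit. It follows that a general translate of $Y$ meets any given subvariety of $\G Y$ properly. In particular $Y$ is nef in $\G Y$.
\end{Remark}

\begin{Remark}\label{parabolic}
Let $\tau_i=(i,i+1)$, and let $\mathscr P_i\supset\B$ be the corresponding minimal parabolic subgroup. The ranks of a form on $V_a\times V_b$, for $a,b\ne i$, are $\mathscr P_i$-invariant and determine its matching up to $\tau_i$. Hence either $\mathscr P_iY_M=Y_M$, or $\mathscr P_iY_M=Y_{\tau_iM}$ has dimension $\dim Y_M+1$.
\end{Remark}

\begin{Lemma}\label{fib}
Let $p:E\to P$ be a Zariski locally trivial fibration with fiber $F$, where $E,P,F$ are smooth projective spherical varieties. Let $N_k(E)_{\le\rho}$ be the span of the subvarieties $Z$ with $\dim p(Z)\le\rho$. There is a surjective linear map
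$$\theta_\rho:N_k(E)_{\le\rho}\to N_\rho(P)\otimes N_{k-\rho}(F)$$
with kernel $N_k(E)_{\le\rho-1}$. If $\dim p(Z)=\rho$, it sends $[Z]$ to $[p(Z)]\otimes[Z_F]$, where $Z_F$ is the general fiber. For divisors $D$ on $E$ and $D'$ on $P$,
$$\theta_\rho(Dz)=(1\otimes D|_F)\,\theta_\rho(z),\qquad\theta_{\rho-1}(p^*D'\cdot z)=(D'\otimes1)\,\theta_\rho(z).$$
\end{Lemma}
\begin{proof}
The base is simply connected and all cohomology is even, so the Leray--Hirsch theorem applies. Let $\psi$ have codimension $\rho$ on $P$, and $\phi$ codimension $k-\rho$ on $E$. Then $[Z]\cdot p^*\psi\cdot\phi$ equals $([p(Z)]\cdot\psi)([Z_F]\cdot\phi|_F)$ if $\dim p(Z)=\rho$, and zero if $\dim p(Z)<\rho$. This defines $\theta_\rho$ and gives both formulas. Surjectivity follows by taking closures of products in a local trivialization. Since $\dim N_*(E)=\dim N_*(P)\cdot\dim N_*(F)$, the kernels are as stated.
\end{proof}

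\section{Nef cycles, and cycles of small dimension or codimension}\label{sec2}
A \textit{listing} is a layered matching $w=(f_1|\dots|f_m)$ whose layers are single edges. The $Y_w$ are the Schubert varieties of $\Phi$. Order the edges by setting $f<f'$ if $\min f<\min f'$ and $\max f<\max f'$. Two disjoint edges are incomparable exactly when they are nested. Call a listing \textit{increasing} if it is a linear extension of this order, and \textit{decreasing} if it is a linear extension of the opposite order. The link between $Y_M\cap\Phi$ and increasing listings used below is a form of the results of \cite{Br98} and \cite{CJW16} on the weak order.

\begin{proof}[Proof of Theorem \ref{main1}(i)]
Let $U_k\subseteq N_k(X)$ be the span of the orbit closures not contained in $\Phi$, and let $Y_M$ have codimension $k$. By Remark \ref{proper}, $Y_M$ is nef.

Let $w_0$ be the longest permutation. Since $\B w_0\B$ is dense in $\G$, the translate $w_0Y_M$ is in general position with respect to every orbit closure. So it meets a $k$-dimensional $Y_\pi$ in a finite subset of $\G x_\pi$. This set is $T$-stable, hence contained in $\Phi$. Thus $[Y_M]$ vanishes on $U_k$.

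Next we find generators of $N_k(X)/U_k$. Apply Lemma \ref{fib} to the $\P^5$-bundle $E_{[m-1]\setminus\{j\}}$. The orbit closures with fiber $\P^3$, $\P^4$ or $\P^5$ span the subspace $(N_k)_{\le k-3}$, which therefore maps into $U_k$. By Remark \ref{P5} we get two rules for a listing $w$:
\begin{itemize}
\item[-] if $f_j<f_{j+1}$, then $[Y_w]\in U_k$;
\item[-] if $f_j,f_{j+1}$ are nested, exchanging them does not change $[Y_w]$ modulo $U_k$.
\end{itemize}
If $w$ is not decreasing, choose $i<j$ with $f_i<f_j$ and $j-i$ minimal. If $j>i+1$, then $f_i$ and $f_{i+1}$ are incomparable by minimality, and we may exchange them. Repeating this, we find $[Y_w]\in U_k$. Any two decreasing listings of the same matching are related by such exchanges.

For each $M$ with $\codim Y_M=k$ choose an increasing listing $v$ of $M$; then $\inv(v)=k$. Let $\Sigma_M$ be the Schubert variety dual to $Y_v$ in $\Phi$. It is indexed by the decreasing listing obtained from $v$ by $a\mapsto\nu+1-a$. By the previous paragraph the $\Sigma_M$ span $N_k(X)/U_k$.

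The number $[Y_{M'}]\cdot[\Sigma_M]$ is the multiplicity of $Y_v$ in the proper intersection $Y_{M'}\cdot\Phi$. It is positive for $M'=M$, because $x_v\in\overline{Tx_M}$. To see that it vanishes for $M'\ne M$, we show by induction on $k$ that a Schubert variety $Y_v$ of codimension $k$ in $\Phi$ lies in at most one $Y_M$ of codimension $k$.

This is clear for $k=0$. Let $k>0$ and $Y_v\subseteq Y_M\cap Y_{M'}$, and choose $i$ with $\mathscr P_iY_v\ne Y_v$. By properness $\mathscr P_iY_v$ lies in neither $Y_M$ nor $Y_{M'}$. By Remark \ref{parabolic} it lies in $Y_{\tau_iM}$ and in $Y_{\tau_iM'}$, both of codimension $k-1$. Hence $M=M'$.

So the $[Y_M]$ form a basis of $U_k^\perp$ which is dual, up to positive factors, to the effective classes $[\Sigma_M]$. They therefore generate $\Nef^k(X)\cap U_k^\perp$. This is a face, because $U_k$ is spanned by effective classes.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}(ii)]
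An orbit closure not contained in $\Phi$ has dimension at least three. We index the Schubert varieties of $\Phi$ by reduced words of minimal coset representatives, so that the length is the dimension.

The Schubert surfaces are the products of lines $\tau_{2i}\tau_{2j}$, $i<j$, and the planes $\tau_{2i\pm1}\tau_{2i}$. Two planes with the same $i$ lie in one $\P^5$ and have the same class. The nef classes $H_iH_j$ and $H_i^2$ are dual to these generators, which gives $\Nef^2(X)$.

The three-dimensional orbit closures not contained in $\Phi$ are the linear spaces $\Pi_j\cong\P^3$, $1\le j\le m-1$, in the $\B$-stable fibers of the $\P^5$-bundles. We have $H_i^3\cdot\Pi_j=\delta_{ij}$ and $[Y_M]\cdot\Pi_j=0$.

We claim that each three-dimensional $\Sigma_M$ can be chosen with $H_j^3\cdot\Sigma_M=0$ for all $j\le m-1$. A Schubert threefold has $H_j^3\neq0$ exactly when $\tau_{2j}$ is its only right descent. Its word is then $\tau_{2j-1}\tau_{2j+1}\tau_{2j}$ or $\tau_{2j\pm2}\tau_{2j\pm1}\tau_{2j}$. The first is $Q\cap\P^4$, whose listing is not decreasing. The second is a bundle of planes over a line. Exchanging its two nested edges gives $\tau_{2j\pm2}\tau_{2j\mp1}\tau_{2j}$, which has two right descents. This proves the claim.

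With this choice the nef classes $H_j^3,[Y_M]$ and the effective classes $[\Pi_j],[\Sigma_M]$ are dual bases, up to positive factors. This gives $\Nef^3(X)$. Since the $Y_M$ are counted by $[3]_q[5]_q\cdots[2r+1]_q$, we also get
\begin{equation}\label{b3}
\dim N_3(X)=\tbinom{r+2}{3}+m-2.
\end{equation}

Finally, let $Z$ be an orbit closure of codimension two which is not an intersection of boundary divisors. Then $\G Z$ is $X$ or some $E_l$, and $Z$ is nef in $\G Z$. In the first case $[Z]$ is a non-negative combination of the $H_iH_j$. In the second case $Z$ is a non-negative combination of the $H_j|_{E_l}$, since these form a basis of the divisor classes of $E_l$ dual to the Schubert lines. In both cases $[Z]$ is a non-negative combination of the $E_lH_j$ with $l,j\le r$.

Now $H_j$ lies in the cone spanned by $H_l$ and the $E_i$ with $i\ne l$. Indeed, let $h$ be a linear form that is non-negative on these classes. By (b), the sequence $h(H_i)$ is concave on $[0,l]$ and on $[l,m]$, and it is non-negative at $0$, $l$ and $m$. So it is non-negative everywhere.

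Hence the classes $E_iH_i$ and $E_iE_j$, $i<j$, generate $\Eff_{d-2}(X)$. Their number is $\binom{r+1}2=\dim N_2(X)$, so they form a basis.
\end{proof}

\section{On the extremal rays of the effective cones}\label{sec3}

\begin{Definition}
A subset $A\subseteq[\nu]$ with $2b$ elements cuts its complement into $2b+1$ possibly empty intervals, its \textit{gaps}. We call $A$ \textit{sparse} if at most one gap has fewer than $b^2+5$ elements.

For $\nu$ even, a layered matching is \textit{admissible} if one of the following holds:
\begin{itemize}
\item[-] $\nu\ge4$, and it has the single layer $\{\{1,2\},\{3,4\},\dots,\{\nu-1,\nu\}\}$;
\item[-] its first or its last layer has sparse support, and deleting that layer leaves an admissible layered matching, after renumbering in increasing order.
\end{itemize}
For $\nu$ odd, it is \textit{admissible} if it becomes so after deleting the unmatched element.
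\end{Definition}

\begin{thm}\label{criterion}
Let $\pi$ be admissible. Then the only expression of $[Y_\pi]$ as a non-negative combination of classes of orbit closures is the trivial one. In particular, $[Y_\pi]$ spans an extremal ray of the effective cone, and this ray contains the class of no other orbit closure.
\end{thm}

We first treat a single layer, that is, an orbit closure of $P_b$.

\begin{Lemma}\label{face}
In each dimension, the orbit closures of $P_b$ lying over $\Omega_A$ span a face of the effective cone, and this face contains the class of no other orbit closure.
\end{Lemma}
\begin{proof}
Let $\Omega_{A'}\not\subseteq\Omega_A$, and let $\sigma$ be the pull-back of the Schubert class dual to $\Omega_{A'}$. By Kleiman's theorem, multiplication by $\sigma$ preserves effective classes. It kills the cycles over $\Omega_A$, and it maps $(A',Z_F)$ to $[Z_F]\ne0$.
\end{proof}

\begin{Construction}\label{Psi}
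Let $F=X_{2b}$. Here and in Proposition \ref{block}, $T$ denotes the diagonal torus of $GL(2b)$. The ring $H_T^*(F)$ is a free module over $\R[y_1,\dots,y_{2b}]$. It has a homogeneous basis $\{\beta_l\}$ of $GL(2b)$-equivariant classes, and the symmetric group acts by permuting the $y_i$ and fixing the $\beta_l$. By Leray--Hirsch, the $\beta_l$ induce a basis of $H^*(P_b)$ over $H^*(G_b)$. Let $h$ be the class which induces $H_1$.

Pull $P_b$ back to the bundle of complete flags $\mathcal Q_1\subset\dots\subset\mathcal Q_{2b}=\mathcal Q$. Every element of $H_T^*(F)$ induces a class on this pull-back, with $y_i=c_1(\mathcal Q_i/\mathcal Q_{i-1})$. Pushing forward gives a linear map
$$\Psi:H_T^*(F)\to H^*(P_b).$$
It is alternating in the $y_i$, and it commutes with multiplication by $h$ and by the $\beta_l$.

For $a_1<\dots<a_{2b}$ put $y^{a-1}=\prod y_i^{a_i-1}$. This is the class of the locus where $V_{a_i-1}$ maps into $\mathcal Q_{i-1}$ for all $i$, which is the Kempf--Laksov resolution of $\Omega_A$ \cite{KL74}. Over the open cell, $\mathcal Q_\bullet$ is the image of $V_\bullet$. Hence
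\begin{equation}\label{KL}
\Psi(y^{a-1})=[\Omega_A],\qquad\Psi(y^{a-1}[Z_F]_T)=[(A,Z_F)],
\end{equation}
while $\Psi(y^{a-1})=0$ if $a_{2b}>\nu$.
\end{Construction}

\begin{Proposition}\label{block}
Let $A$ be sparse, let $M$ be a matching of $[2b]$, and let $Y=(A,Y_M)\subseteq P_b$. Then $H_1[Y]\ne0$. If $H_1[Y]=\sum_Zc_ZH_1[Z]$, where $Z$ runs over the orbit closures of dimension $\dim Y$ and $c_Z\ge0$, then $c_Y=1$.
\end{Proposition}
\begin{proof}
Suppose first that $b=1$. Then $P_1=G_1$, and sparseness gives $\rho=\dim Y\ge6$. The Schubert classes of dimension $\rho$ are the partitions $(\rho-v,v)$ with $\rho-v\le\nu-2$. By Pieri's rule, $H_1$ is injective on their span unless $\rho$ is even and $\rho\le\nu-2$. In that case the kernel is spanned by $\sum_{v=0}^{\rho/2}(-1)^v(\rho-v,v)$, which has at least two coefficients of each sign. The class $[Y]-\sum c_Z[Z]$ has at most one positive coefficient, so it is zero.

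Now let $b\ge2$. Call $Z$ \textit{interior} if $Z_F=Y_{M'}$ for some matching $M'$ of $[2b]$. Then $H_1[Z_F]\neq0$, because $\dim Z_F>0$ and $\varphi_1$ is injective on the open orbit of $F$. In particular $H_1[Y]\ne0$.

\smallskip\noindent\textit{Step 1: an equivariant identity.}
Represent each $H_1[Z]$ by an effective combination of orbit closures contained in $Z$. If $Z$ is interior, one of them has the same image in $G_b$ as $Z$, by Lemma \ref{fib}. When $c_Z>0$, Lemma \ref{face} shows that all these orbit closures lie over $\Omega_A$; hence so does $Z$ if it is interior. Therefore
$$c_{M'}(y)=\sum_{A'}c_{(A',Y_{M'})}\,y^{a'-a}$$
is a polynomial with non-negative coefficients, homogeneous of degree $\ell(M)-\ell(M')$, and $c_M=c_Y$. By (\ref{KL}) we have $\Psi(y^{a-1}\xi)=0$, where
$$\xi=h[Y_M]_T-h\sum_{M'}c_{M'}(y)[Y_{M'}]_T-\zeta$$
and $\zeta\in H_T^*(F)$ is supported on the boundary of $F$. The class $\xi$ has degree $\ell(M)+1\le b^2-b+1$. So $\xi=\sum p_l(y)\beta_l$ with $\deg p_l<b^2$, and $\Psi(y^{a-1}p_l)=0$ for all $l$.

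\smallskip\noindent\textit{Step 2: localization.}
The stabilizer of $x_{M'}$ in $T$ corresponds to the subspace $L_{M'}\subset\R^{2b}$ on which $y_i+y_j$ takes the same value for all edges $\{i,j\}$ of $M'$. Restriction to the orbit $Tx_{M'}$ maps $H_T^*(F)$ to the polynomial functions on $L_{M'}$. It sends $h$ to this common value. It kills the classes supported on the boundary, and it kills $[Y_{M''}]_T$ unless $x_{M'}\in Y_{M''}$.

The class $[Y_{M'}]_T$ restricts to the product $e_{M'}$ of the weights of the normal space. The weights of the tangent space of $F$ at $x_{M'}$ are the $h-y_i-y_j$. Those coming from edges belong to directions tangent to $Tx_{M'}$. Each of the others equals $y_{i'}-y_j$, where $i'\ne j$ is the partner of $i$, and is non-zero on $L_{M'}$. So $e_{M'}$ is non-zero and invariant under translation by $(1,\dots,1)\in L_{M'}$. In particular it remains non-zero on $L_{M'}\cap\{y_{2b}=0\}$.

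Note also that for each $j$ the space $L_{M'}$ contains a point with $y_j=0$ and all other coordinates positive. We deduce the following, for any matching $M_0$.
\begin{itemize}
\item[$(*)$] Let the $u_{M'}$ be polynomials with non-negative coefficients. If $h\sum u_{M'}[Y_{M'}]_T$ restricts to zero at every $x_{M'}\notin Y_{M_0}$, then $u_{M'}=0$ for all these $M'$. The same holds after setting $y_{2b}=0$ throughout.
\end{itemize}
Indeed, at a counterexample with $\ell(M')$ minimal the restriction would be $hu_{M'}e_{M'}\ne0$.

\smallskip\noindent\textit{Step 3: the case where all gaps between $a_1$ and $a_{2b}$ have at least $b^2+5$ elements.}
Every monomial of $y^{a-1}p_l$ has strictly increasing exponents. So $\Psi$ maps these monomials to distinct Schubert classes or to zero, and zero can only occur for a monomial of $p_l$ divisible by $y_{2b}$. Thus $y_{2b}$ divides $\xi$.

Set $y_{2b}=0$ and apply $(*)$ with $M_0=M$. Restriction at $x_M$ then gives $h(1-c_Y)e_M=0$, so $c_Y=1$.

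\smallskip\noindent\textit{Step 4: the remaining case.}
The only short gap lies between $a_i$ and $a_{i+1}$ for some $i$. Put $g=a_{i+1}-a_i$ and $\tau=\tau_i$. The exponents of a monomial of $y^{a-1}p_l$ are at most $\nu-1$, and they are strictly increasing except possibly for the comparison of the places $i$ and $i+1$. So $\Psi(y^{a-1}p_l)=0$ means that $y_{i+1}^gp_l$ is $\tau$-invariant. In other words
$$\partial(y_{i+1}^g\xi)=0,\qquad\text{where }\partial=\frac{1-\tau}{y_{i+1}-y_i}.$$

The operator $\partial$ is push-forward followed by pull-back along the $\P^1$-bundle which forgets $\mathcal Q_i$; see also \cite[Section 6]{Br97}. It preserves the classes supported on the boundary. By Remark \ref{parabolic}, $\partial[Y_{M'}]_T=\kappa_{M'}[Y_{\tau M'}]_T$, where $\kappa_{M'}=0$ if $Y_{M'}$ is $\mathscr P_i$-stable and $\kappa_{M'}>0$ otherwise. Using $\partial(fx)=\partial(f)x+\tau(f)\partial(x)$ we obtain, modulo classes supported on the boundary,
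\begin{equation}\label{dem}
h\,\partial(y_{i+1}^g)[Y_M]_T+h\,\kappa_My_i^g[Y_{\tau M}]_T=h\sum_{M'}u_{M'}[Y_{M'}]_T,
\end{equation}
where
$$u_{M'}=\partial(y_{i+1}^gc_{M'})+\kappa_{\tau M'}\,y_i^g\,\tau(c_{\tau M'}).$$
Since $a_i'<a_{i+1}'$, every monomial of $y_{i+1}^gc_{M'}$ has larger degree in $y_{i+1}$ than in $y_i$. Hence $\partial(y_{i+1}^gc_{M'})$ has non-negative coefficients, and it vanishes only if $c_{M'}=0$.

Suppose that $\kappa_M=0$. By $(*)$, $c_{M'}=0$ whenever $x_{M'}\notin Y_M$. The other $c_{M'}$ with $M'\ne M$ vanish for degree reasons. Restricting (\ref{dem}) at $x_M$ gives $c_Y=1$.

Suppose that $\kappa_M>0$, so that $Y_M\subsetneq Y_{\tau M}$. Apply $(*)$ with $M_0=\tau M$, and then restrict (\ref{dem}) at $x_{\tau M}$. We get
$$\kappa_M(1-c_Y)\,y_i^g=\partial(y_{i+1}^gc_{\tau M})\qquad\text{on }L_{\tau M}.$$
The polynomial on the right has non-negative coefficients, and it vanishes at a point with $y_i=0$ and all other coordinates positive. So it is divisible by $y_i$. Being $\tau$-invariant, it is also divisible by $y_{i+1}$. Evaluating at a point of $L_{\tau M}$ with $y_{i+1}=0<y_i$ gives $c_Y=1$.
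\end{proof}

For $J\subseteq[r]$ and a subvariety $Z\subseteq X$, let $\rho_J(Z)$ be the dimension of the image of $Z$ under $(\varphi_j)_{j\in J}$. It is the largest $e$ with $(\sum_{j\in J}H_j)^e[Z]\ne0$. Write $Z\preceq Y$ if $\dim Z=\dim Y$ and $\rho_J(Z)\le\rho_J(Y)$ for all $J$. Since the $H_j$ are base point free, every $Z$ occurring in an effective expression of $[Y]$ satisfies $Z\preceq Y$.

\begin{Lemma}\label{peel}
Assume $\nu-2b\ge3$. Let $\iota:E_b\to X$ be the inclusion, and take $\theta_\rho$ with respect to $p:E_b\to P_b$. Let $Z\subseteq X$ be an orbit closure with $\rho_{[b]}(Z)\le\rho$. Then $\iota^*[Z]\in N_*(E_b)_{\le\rho}$, and
$$-\theta_\rho(\iota^*[Z])=\begin{cases}[Z']\otimes H_1[Z'']&\text{if }Z\subseteq E_b\text{ and }\rho_{[b]}(Z)=\rho,\\0&\text{otherwise.}\end{cases}$$
\end{Lemma}
\begin{proof}
If $Z\not\subseteq E_b$, then $\dim p(Z\cap E_b)<\rho_{[b]}(Z)$, because $E_b=\varphi_b^{-1}(G_b)$. If $Z\subseteq E_b$, then $\iota^*[Z]=E_b\cdot[Z]$. By (b) and (d), $E_b$ restricts to $-H_1$ on the fibers of $p$. Now apply Lemma \ref{fib}.
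\end{proof}

\begin{proof}[Proof of Theorem \ref{criterion}]
Let $\nu\geq4$ be even, and put $\eta=H_1H_{m-1}$. Call an orbit closure $Y$ \textit{isolated} if $\eta[Y]\ne0$ and every identity
\begin{equation}\label{iso}
\eta[Y]=\sum_{Z\preceq Y}c_Z\,\eta[Z],\qquad c_Z\ge0,
\end{equation}
among orbit closures has $c_Y=1$. All other terms of (\ref{iso}) then vanish, since they are effective. An isolated $Y$ satisfies the conclusion of the theorem. We prove by induction on the number of layers that $Y=Y_\pi$ is isolated.

If there is one layer, then $Y=X$ and the claim is clear. The automorphism in (e) fixes $\eta$ and preserves both isolation and admissibility. So we may assume that the first layer, with $b$ edges, has sparse support, and that $Y''\subseteq X_{\nu-2b}$ is isolated. Let $\eta''$ be the class $\eta$ of $X_{\nu-2b}$, and put $\rho=\rho_{[b]}(Y)=\dim Y'$.

Given (\ref{iso}), set $z=[Y]-\sum c_Z[Z]$. Then $\iota^*z\in N_*(E_b)_{\le\rho}$ and $\eta\,\iota^*z=0$. The factor $H_1$ of $\eta$ comes from $P_b$, and $H_{m-1}$ restricts to $H_{m-b-1}$ on the fibers. Lemmas \ref{fib} and \ref{peel} give
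$$H_1[Y']\otimes\eta''[Y'']=\sum c_Z\,H_1[Z']\otimes\eta''[Z''],$$
where the sum runs over the $Z\preceq Y$ with $Z\subseteq E_b$ and $\dim Z'=\rho$. The left side is non-zero, which also shows that $\eta[Y]\ne0$. For these $Z$ we have $\rho_{[b]\cup(b+J)}(Z)=\rho+\rho_J(Z'')$ for all $J$, so $Z''\preceq Y''$.

Discard the zero terms, and take degrees in the first factor with respect to an ample class. Since $Y''$ is isolated, all remaining terms have $Z''=Y''$. Hence $H_1[Y']=\sum c_ZH_1[Z']$, summed over these terms, and Proposition \ref{block} gives $c_Y=1$.

Finally, let $\nu$ be odd, and suppose $[Y]=\sum c_Z[Z]$ with $c_Z>0$. Then $\dim\varphi_m(Z)\le\rho=\dim\varphi_m(Y)$ for all $Z$. The space $\P(V)$ has a single orbit closure of dimension $\rho$. Apply $\theta_\rho$ for the bundle $\varphi_m$. The even case then gives $c_Y=1$.
\end{proof}

\section{On the number of extremal rays}\label{sec4}
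Every extremal ray contains some $[Y_\pi]$, and distinct admissible $\pi$ give distinct extremal rays. So it remains to show that almost every layered matching of a given codimension $c\in[\varepsilon d,(1-\varepsilon)d]$ is admissible. In this section $\nu$ is large, and $C$ denotes positive constants depending only on $\varepsilon$.

For a polynomial $R(q)$ with non-negative coefficients, let $\bar R(x)$ be the coefficient of $q^x$ divided by $R(1)$. Let $\mu$ be the distribution obtained in this way from $[\nu]_q!$. We use three classical facts. Gaussian binomial coefficients and their products are symmetric and unimodal. Products of the polynomials $[j]_q$ are log-concave; for these two facts see \cite{St89}. Finally, a log-concave distribution with variance $v$ has all its probabilities $O(v^{-1/2})$.

\begin{Lemma}\label{coef}
Let $[\nu]_q!=RS$, where $R$ and $S$ have non-negative coefficients, $R$ is symmetric and unimodal, and $\deg S=D$. Let $|x-c|\le D$. Then
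$$\bar R(x)\le C\,(1+\nu^{3/2}\max\bar R)\,e^{CD/\nu}\mu(c).$$
If $D\le\varepsilon d/4$, then also $\bar R(x)\ge e^{-CD/\nu}\mu(c)$.
\end{Lemma}
\begin{proof}
The distribution $\mu$ is that of a sum of independent uniform variables on $\{0,\dots,j-1\}$, $j\le\nu$. Fix an integer $L>8/\varepsilon$. With probability at least $L^{-\nu}$, each summand is at most $1/L$ times its maximum, and then the sum is at most $\varepsilon d/4$. By symmetry and unimodality, $\mu\ge e^{-C\nu}$ on $[\varepsilon d/4,(1-\varepsilon/4)d]$. This proves the upper bound when $D>\varepsilon d/4$.

Since $\log\mu$ is concave and non-positive, the same estimate shows that $\log\mu$ is $C/\nu$-Lipschitz on $[\varepsilon d/2,(1-\varepsilon/2)d]$.

Now let $D\le\varepsilon d/4$. Each value $\mu(z)$ is a weighted average of $\bar R$ over $[z-D,z]$. By unimodality,
$$\bar R(x)\ge\min\{\mu(x),\mu(x+D)\}.$$
If $|x-\frac12\deg R|\ge D$, we similarly have $\bar R(x)\le\max\{\mu(x),\mu(x+D)\}$. The Lipschitz bound turns these into the stated inequalities.

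In the remaining case $c$ is within $3D+1$ of a mode of $\mu$. The variance of $\mu$ is $O(\nu^3)$, so $\max\mu\ge\nu^{-3/2}/C$ by Chebyshev's inequality. Hence $1\le C\nu^{3/2}e^{CD/\nu}\mu(c)$, and the upper bound follows again.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
Let $\Pr$ be the uniform distribution on layered matchings, and let $\Pr_c$ be $\Pr$ conditioned on $\codim Y_\pi=c$. The \textit{shape} $\sigma$ of $\pi$ is its sequence of layers, each renumbered as a matching of $[2b_t]$.

\smallskip\noindent\textit{Step 1: the shape under $\Pr$.}
There are $\nu!/(2^m\prod b_t!)$ layered matchings with layer sizes $b_1,\dots,b_s$. Take independent variables $b_1,b_2,\dots$, equal to $j\ge1$ with probability $(\log2)^j/j!$, and for each $t$ a uniform matching of $[2b_t]$. Then $\sigma$ is distributed as this sequence, conditioned on some partial sum $b_1+\dots+b_s$ being $m$ and stopped there.

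The mean of $b_t$ is $\log4$. By the renewal theorem, the probability of the conditioning event tends to $1/\log4$. Hence
\begin{equation}\label{total}
\sum_ka(n,k)\sim\nu!/(\log4)^{m+1},
\end{equation}
and the conditioning increases probabilities by at most a bounded factor.

Put $D_\sigma=\sum_t\binom{2b_t}2\le\nu\max b_t$. Call $\sigma$ \textit{typical} if $D_\sigma\le2\nu$ and at least $\nu/5$ layers are single edges. The mean of $\binom{2b_t}{2}$ is less than $4$, the expected number of single edges is asymptotic to $\nu/4$, and all moments are finite. So $\sigma$ is typical except with probability $O(\nu^{-l})$, for every $l$. Moreover $b_t$ has all exponential moments, so for each $C$ the mean of $e^{C\max b_t}$ is $O(\nu)$.

Fix $\Gamma>1$ and an integer $\lambda\ge2$. Let $u$ be the first index with $b_u=\lambda$ and $\ell(M_u)=0$. It occurs in $\sigma$ with probability $1-o(1)$. In the unconditioned sequence, given $u$, each earlier term is only conditioned on an event of probability at least $1/2$. So the sum below has mean $O_\Gamma(1/\lambda)$. By Markov's inequality,
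\begin{equation}\label{center}
u\text{ exists}\quad\text{and}\quad\sum_{t\ne u}\frac{\Gamma^{b_t}}{(\lambda+|t-u|)^2}\le\lambda^{-1/2},
\end{equation}
except with probability $O_\Gamma(\lambda^{-1/2})+o(1)$.

\smallskip\noindent\textit{Step 2: the supports, given the shape.}
Fix $\sigma$ and an index $u$. Choose successively the unmatched element if there is one, then $A_1,\dots,A_{u-1}$, and then $A_s,\dots,A_{u+1}$. Each $A_t$ is chosen among the $\nu_t$ remaining elements, renumbered as $[\nu_t]$. The $\nu_t$ are distinct even integers with $\nu_t\ge2(b_u+|t-u|)$. If $u$ is as in Step 1 and each $A_t$, $t\ne u$, is sparse in $[\nu_t]$, then $\pi$ is admissible.

Under $\Pr$ these choices are independent and uniform. Two given gaps of $A_t$ have prescribed sizes with probability at most $\binom{\nu_t-2}{2b_t-2}/\binom{\nu_t}{2b_t}\le(2b_t/\nu_t)^2$. Therefore
\begin{equation}\label{nonsparse}
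\Pr(A_t\text{ is not sparse}\mid\sigma)\le Cb_t^8/\nu_t^2.
\end{equation}

The statistic $\inv$ is a sum of contributions of the separate choices. That of $A_t$ has generating function $\binom{\nu_t}{2b_t}_q$, of degree at most $2b_t\nu$. The total has generating function $R_\sigma=[\nu]_q!/\prod[2b_t]_q!$. Put $R_{\sigma,t}=R_\sigma/\binom{\nu_t}{2b_t}_q$.

For even $j$ we have $\binom j2_q=[j-1]_q[j/2]_{q^2}$. So if $\sigma$ is typical, both $R_\sigma$ and $R_{\sigma,t}$ contain a product of at least $\nu/5-2$ distinct factors $[j-1]_q$, with a cofactor having non-negative coefficients. This product is log-concave with variance at least $\nu^3/C$. Hence
\begin{equation}\label{peak}
\max\bar R_\sigma\le C\nu^{-3/2}\quad\text{and}\quad\max\bar R_{\sigma,t}\le C\nu^{-3/2}\qquad\text{for typical }\sigma.
\end{equation}

\smallskip\noindent\textit{Step 3: conditioning on the codimension.}
By Proposition \ref{orbits}, $\codim Y_\pi=c_\sigma+\inv(\pi)$ with $0\le c_\sigma\le D_\sigma$. Thus
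$$\Pr\nolimits_c(\sigma)=\Pr(\sigma)\,\frac{\bar R_\sigma(c-c_\sigma)}{\Pr(\codim Y_\pi=c)}.$$
The lower bound of Lemma \ref{coef}, applied to the typical shapes, shows that the denominator is at least $\mu(c)/C$. The upper bound and (\ref{peak}) then give $\Pr_c(\sigma)\le C\Pr(\sigma)$ for typical $\sigma$. For arbitrary $\sigma$ the upper bound gives
$$\Pr\nolimits_c(\sigma)\le C\nu^{3/2}e^{C\max b_t}\Pr(\sigma).$$
By Step 1 and the Cauchy--Schwarz inequality, the shapes that are not typical have $\Pr_c$-probability $o(1)$. So under $\Pr_c$ the shape is typical and satisfies (\ref{center}), except with probability $O_{\varepsilon,\Gamma}(\lambda^{-1/2})+o(1)$.

For typical $\sigma$, Lemma \ref{coef}, (\ref{nonsparse}) and (\ref{peak}) give
$$\Pr\nolimits_c(A_t\text{ is not sparse}\mid\sigma)\le\frac{Cb_t^8}{\nu_t^2}\cdot\frac{\max_z\bar R_{\sigma,t}(c-c_\sigma-z)}{\bar R_\sigma(c-c_\sigma)}\le\frac{\Gamma^{b_t}}{\nu_t^2}.$$
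Here $z$ runs over the possible contributions of $A_t$, and $\Gamma$ depends only on $\varepsilon$. Use this $\Gamma$ in (\ref{center}), and sum over $t\neq u$. Then
$$\Pr\nolimits_c(\pi\text{ is not admissible})\le C\lambda^{-1/2}+o(1),$$
uniformly in $c$. Since $\lambda$ is arbitrary, the first assertion follows.

Without conditioning, (\ref{center}) and (\ref{nonsparse}) already show that $\Pr(\pi\text{ is admissible})\to1$. Together with (\ref{total}), this gives the second assertion.
\end{proof}

\section{On the failure of simpliciality}\label{sec5}
Assume $\nu\ge7$. In view of \cite{Ma20} and Theorem \ref{main1}(ii), it remains to show that $\Eff_k(X)$ is not simplicial for $4\le k\le d-3$.

Faces of a simplicial cone are simplicial, and so are its quotients by spans of faces. The same is true of its \textit{retracts}, that is, of polyhedral cones whose identity map factors linearly through it. Indeed, a pointed polyhedral cone is simplicial exactly when any two decompositions of one of its elements have a common refinement, and this property passes to retracts.

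\begin{Construction}\label{square}
Let $W\to\Omega$ be the restriction of $P_2\to G_2$, or of a bundle in Remark \ref{P5}, to a Schubert variety $\Omega$ of dimension $e$. Take the cone of effective $(e+2)$-cycles in the real Chow group of $W$. Let $\mathcal C(W)$ be its quotient by the span of the face of cycles whose image in $\Omega$ has dimension at most $e-2$.

By Remark \ref{P5} and the projective bundle theorem, $\mathcal C(W)$ is generated by the two bundles of planes over $\Omega$ and by the $\P^3$-bundles over the Schubert divisors of $\Omega$. A bundle with fiber $Q\cap\P^4$ counts as twice a $\P^3$-bundle. There is exactly one relation among these generators: the difference of the two bundles of planes is the $\P^3$-bundle over a divisor class $\Delta$ of $\Omega$. Consequently, $\mathcal C(W)$ is not simplicial if $\Delta$ has both a positive and a negative coefficient in the Schubert basis.

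The two planes are cut on $\P^3$ by $z_{23}$ and $z_{14}$, of classes $h-y_2-y_3$ and $h-y_1-y_4$. Hence
$$\Delta=y_1-y_2-y_3+y_4.$$
Here the $y_i$ are the first Chern classes of the graded pieces of the rank four bundle, computed on a resolution of $\Omega$ as in Construction \ref{Psi}.
\end{Construction}

\begin{Lemma}\label{P2}
The cone $\Eff_\rho(P_2)$ is not simplicial for $5\le\rho\le\dim P_2-3=4\nu-14$.
\end{Lemma}
\begin{proof}
Let $n_i$ be the size of the gap of $A$ following $a_i$. Then $\dim\Omega_A=n_1+2n_2+3n_3+4n_4$, and the $n_i\geq0$ are only subject to $\sum n_i\le\nu-4$. By (\ref{KL}), the $y_i$ with $n_i>0$ give distinct Schubert divisors of $\Omega_A$, and the others give zero.

So $\Delta$ has coefficients of both signs when $n_1+n_4>0$ and $n_2+n_3>0$. Under these conditions $\dim\Omega_A$ takes every value from $3$ to $4\nu-17$. Lemma \ref{face} and Construction \ref{square} settle the range $5\le\rho\le4\nu-15$.

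For $\rho=4\nu-14$ take $A=\{1,2,4,5\}$. Since $[Q]_T-2[\P^4]_T=y_1+y_2-y_3-y_4$, formula (\ref{KL}) gives
$$[(A,Q)]+[(\{1,2,4,6\},\P^5)]=2[(A,\P^4)]+[(\{1,3,4,5\},\P^5)].$$
These four classes generate the face of Lemma \ref{face} and span a space of dimension three. So this face is not simplicial.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}(iii)]
\textit{The case $6\le k\le d-4$.}
Since $\dim P_2+\dim X_{\nu-4}=d-1$, we can write $k=\rho+f$ with $\rho$ as in Lemma \ref{P2} and $1\le f\le\dim X_{\nu-4}$. Choose an $f$-dimensional orbit closure $Y''\subseteq X_{\nu-4}$ with $H_1[Y'']\ne0$. Let $\mathcal F_\rho\subseteq\Eff_k(X)$ be the face killed by $(H_1+H_2)^{\rho+1}$, and let $\mathcal C$ be its quotient by the span of $\mathcal F_{\rho-1}$.

By Lemma \ref{fib}, $z\mapsto\iota_*\theta_\rho^{-1}(z\otimes[Y''])$ is a well-defined linear map $\Eff_\rho(P_2)\to\mathcal C$. By Lemma \ref{peel}, $-\theta_\rho\iota^*$ followed by the degree on the second factor maps $\mathcal C$ to $\Eff_\rho(P_2)$. The composition is a positive multiple of the identity. So $\Eff_\rho(P_2)$ is a retract of $\mathcal C$, and $\Eff_k(X)$ is not simplicial.

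\smallskip\noindent\textit{The case $k=4$.}
Consider the face killed by $H_1^2$, $H_3^2$ and the $H_j$ with $j\ge4$. For $j\le m-1$, an orbit closure $Z\not\subseteq E_j$ has $\dim\varphi_j(Z)\ge3$. So the orbit closures in this face are those contained in the restriction $W$ of $E_{[m-1]\setminus\{2\}}$ to the Schubert surface
$$\P^1\times\P^1=\{V_{\nu-3}\subset K\subset V_{\nu-1}\}\times\{V_{\nu-7}\subset K'\subset V_{\nu-5}\}.$$
The cohomology of $W$ is generated by $H_1,H_2,H_3$, so $N_4(W)\to N_4(X)$ is injective. The rank four bundle is $K/K'$, with $(y_1,\dots,y_4)=(H_3,0,0,-H_1)$. Thus $\Delta=H_3-H_1$, and Construction \ref{square} applies.

\smallskip\noindent\textit{The case $k=5$.}
Consider the face killed by $H_2^4$ and the $H_j$ with $j\ge3$. Its orbit closures lie in the copy of $X_6$ attached to $V/V_{\nu-6}$. On this copy $\varphi_2$ is injective outside $E_2$. So they lie in $E_2\cap X_6$, and more precisely in the part $W$ of this $\P^5$-bundle over the unique Schubert threefold of its base.

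The map $p$ identifies $W$ with the restriction of $P_2$ to $\Omega_A$, where $A=\{\nu-5,\nu-3,\nu-1,\nu\}$. Here $n_1=n_2=1$, so $\mathcal C(W)$ is not simplicial. It remains to see that the Chow group of $5$-cycles of $W$ injects into $N_5(X)$. If $z$ is in the kernel, then restricting to $E_2$ and applying $p_*$ gives $(2H_2-H_1)z=0$ in $N_4(P_2)$. Now $z\in N_5(P_2)_{\le3}$, and $2H_2-H_1$ has degree $-1$ on the fibers $\P^5$. Lemma \ref{fib} gives $z=0$.

\smallskip\noindent\textit{The case $k=d-3$.}
Consider all inverse images $Y\subseteq E_I$ of Schubert varieties of codimension $3-|I|$ in the base of $E_I$. Their number is
$$\tbinom{m-1}3+2\tbinom{m-1}2+2(m-1)\qquad\text{or}\qquad\tbinom{m-1}3+3\tbinom{m-1}2+4(m-1)+1,$$
for $\nu$ even or odd respectively. In both cases it equals $\binom{r+2}3+m-1$, which exceeds $\dim N_{d-3}(X)$ by (\ref{b3}). So it suffices to show that every orbit closure $Z$ in an effective expression of $[Y]$ equals $Y$.

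We have $Z\preceq Y$. Let $j\in I$, and suppose that $Z\not\subseteq E_j$. Then $\G Z$ contains $E_{[m-1]\setminus\{j\}}$, whose image under $\varphi_j$ has dimension $\dim G_j+2\nu-7$ by (c). On the open orbit of $\G Z$ the fibers of $\varphi_j$ have constant dimension. Hence $\dim\varphi_j(Z)\ge\dim G_j+2\nu-10>\dim G_j$, a contradiction.

So $Z\subseteq E_I$. Comparing the images in the base of $E_I$, we see that $Z$ too is the inverse image of a Schubert variety of codimension $3-|I|$. If $I=\emptyset$, the base is $\P(V)$ and $Z=Y$.

Otherwise this codimension is at most two. Such a Schubert variety is determined by its projections to the Grassmannians, and its codimension is the sum of their codimensions. So $Z\preceq Y$ forces $Z=Y$, unless $I=\{i\}$ and $Y,Z$ come from the two Schubert classes $\sigma_2,\sigma_{1,1}$ of $G_i$. In that case $[Y]$ and $[Z]$ are linearly independent. Indeed, restriction to $E_i$ followed by $\theta$ for $E_i\to G_i$ maps them to $\sigma_2\otimes D$ and $\sigma_{1,1}\otimes D$, where $D\ne0$ is the restriction of $-H_{i-1}-H_{i+1}$ to the fiber. Hence $Z=Y$ in all cases.
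\end{proof}

\end{document}
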